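\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\Var}{\mathcal{V}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\mathrm{et}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Chb}{Ch^b}
\DeclareMathOperator{\Repc}{Rep_{cts}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
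\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\characteristic}{char}

\title{Derived $\ell$-adic Zeta Functions via One-Point Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Wolfson and Zakharevich lifted the zeta function to the $K$-theory spectrum of varieties by showing that compactly supported $\ell$-adic cohomology has a strict model as a span of $W$-exact functors. We give a short proof of their theorem, over any field and with integral coefficients, in which the span collapses to a single functor. The model is the Tate module of the complex of maps from the one-point compactification of a variety into one fixed injective resolution of $\Q_\ell/\Z_\ell$.
\end{abstract}

\maketitle

\section{Introduction}

A motivic measure is an invariant $\mu$ of varieties, valued in an abelian group, such that
\[
\mu(X)=\mu(Z)+\mu(X-Z)
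\]
whenever $Z$ is closed in $X$. Equivalently, it is a homomorphism out of the Grothendieck group $K_0(\Var_k)$ of the category $\Var_k$ of varieties over a field $k$. This group is $\pi_0$ of a spectrum $K(\Var_k)$, due to Zakharevich \cite{Z} and Campbell \cite{Ca}. The measures of cohomological origin, such as the zeta function, are additive because of the long exact sequence for compact supports. One can lift them to $K(\Var_k)$ by realizing that sequence as a short exact sequence of strictly functorial complexes. Such a realization is called a $W$-exact functor.

Let $k^s$ be a separable closure of $k$, let $G=\Gal(k^s/k)$, and let $\ell\neq\characteristic(k)$ be a prime. Write $\Var_k^\times$ for the groupoid of varieties and $\Chb(\Repc(G;\Z_\ell))$ for the category of homologically finite complexes of continuous integral $\ell$-adic representations. The aim of this note is a simpler proof of the main theorem of Campbell, Wolfson and Zakharevich \cite[Theorem 1.1]{CWZ}, which is the first assertion below.

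\begin{theorem}\label{thm:main}
The functor
\[
\Var_k^\times\to\Ho(\Chb(\Repc(G;\Z_\ell)))^{\op},\qquad X\mapsto[G\circlearrowright H_c^\bullet(X;\Z_\ell)]
\]
has a strict model as a span of $W$-exact functors
\[
\Var_k\longleftarrow\widetilde{\Var}_k\xrightarrow{\ F\ }\Chb(\Repc(G;\Z_\ell))^{\op}
\]
whose left arrow is a $K$-theory equivalence. In fact, one can take $\widetilde{\Var}_k=\Var_k$, with the identity as left arrow. The isomorphisms $F(X)\cong[G\circlearrowright H_c^\bullet(X;\Z_\ell)]$ in the homotopy category are then natural for all proper maps and all open immersions.
\end{theorem}

By \cite[Proposition 5.3]{Ca}, $F$ induces a map of spectra out of $K(\Var_k)$. We refer to \cite{CWZ} for the passage from such a map to derived zeta functions, and for the applications to higher $K$-groups.

In \cite{CWZ}, $\widetilde{\Var}_k$ consists of varieties with a chosen compactification. One must then make it an $SW$-category, compare its $K$-theory with $K(\Var_k)$ by Quillen's Theorem A, compare the Godement resolutions on different compactifications, and check by diagram chases that these comparisons respect composition and base change. None of these steps occurs here. We use instead the one-point compactification $X^+$, which exists as a pointed presheaf and involves no choice. Its sections are partially defined maps to $X$, so composition and base change hold as equalities. Let $\Z^c(X)$ be the reduced free abelian $h$-sheaf on $X^+$, and let $I$ be an injective resolution of the $h$-sheaf $\Q_\ell/\Z_\ell$. The whole construction is the formula
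\begin{equation}\label{eq:F}
F(X)=T_\ell\Bigl(\varinjlim_{L}\Hom\bigl(\Z^c(X_L),I\bigr)\Bigr),
\end{equation}
where $L$ runs over the finite Galois extensions of $k$ in $k^s$ and $T_\ell$ is the Tate module.

The proof rests on two short lemmas, \ref{lem:descent} and \ref{lem:key}, both proved in full. Beyond general sheaf theory we quote only Nagata compactification, proper base change, and the finiteness of $\ell$-adic cohomology. All three are already needed to define the functor in the statement. No $K$-theoretic argument is used.

\begin{remark}[Earlier work]
The geometric ingredients are not new. The sheaf $\Z^c(X)$ and its localization sequence (Lemma~\ref{lem:key}) are due to Friedlander and Voevodsky \cite[\S3]{FV}, in the cdh topology. Geisser carried them over to his eh topology, which he compared with the \'etale topology \cite[\S3]{Ge1}. He also used the complexes $\Hom(\Z^c(X),I)$ and their short exact sequences, with motivic coefficients \cite[\S4.1]{Ge2}. Lemma~\ref{lem:descent} is a form of proper descent \cite[Exp.~V\textsuperscript{bis}]{SGA4}, \cite[\S10]{SV}. Our contribution is to observe that these ideas, applied to divisible coefficients, prove Theorem~\ref{thm:main} directly.

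The closest construction of a derived measure is that of Braunling, Groechenig and Nanavaty \cite{BGN}, who already avoid compactifications by using a sheaf of cycles. For $k$ perfect they obtain a \emph{weakly} $W$-exact functor to Voevodsky motives, so that localization holds up to homotopy. This rests on the localization theorem for motives, and hence on resolution of singularities or alterations. A dg realization functor is then needed to reach $\ell$-adic cohomology. Lieber \cite{Li} obtains weakly $W$-exact functors from $\infty$-categorical six-functor formalisms. Partially defined proper maps and descent also underlie Kuijper's treatment of compact supports by hypersheaves \cite{Ku} and the derived measure of \cite[\S5]{CKMZ}. The argument below needs neither motives nor higher categories, and it gives the strict exactness that Theorem~\ref{thm:main} asserts.
\end{remark}

Section~\ref{sec:W} spells out what must be constructed. Section~\ref{sec:coh} collects what we need about $\ell$-adic cohomology. Section~\ref{sec:plus} introduces $X^+$, and Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:future} records a question.

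\begin{notation}
$\Sch_k$ is the category of separated $k$-schemes of finite type, and a variety is a reduced object of $\Sch_k$. Unlabelled products are over $k$. We put $\Lambda=\Q_\ell/\Z_\ell$, and use the same letter for the associated constant sheaves.
\end{notation}

\section{$W$-exact Functors}\label{sec:W}

In the $SW$-category $\Var_k$, the cofibrations are the closed immersions, the complement maps are the open immersions, and the weak equivalences are the isomorphisms. A \emph{subtraction sequence} $Z\xrightarrow{i}X\xleftarrow{j}U$ consists of a closed and an open immersion with complementary images.

A \emph{continuous representation} is a $\Z_\ell[G]$-module $M$ such that $M=\varprojlim M/\ell^nM$ and each $M/\ell^nM$ is a discrete $G$-module. The category $\Chb(\Repc(G;\Z_\ell))$ consists of the complexes of continuous representations whose total cohomology is finitely generated over $\Z_\ell$. As in \cite{CWZ}, finiteness is imposed on the cohomology and not on the terms. In the opposite Waldhausen category, the weak equivalences are the quasi-isomorphisms. For cofibrations we take the opposites of the surjections that split in each degree as maps of abelian groups. Allowing more surjections would only weaken the theorem.

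\begin{definition}\label{def:strict}
A \emph{strict theory} assigns a complex $F(X)$ to each variety, a chain map $f^*\colon F(Y)\to F(X)$ to each proper map $f\colon X\to Y$, and a chain map $j_!\colon F(U)\to F(X)$ to each open immersion $j\colon U\to X$, subject to three conditions.
\begin{enumerate}
\item[(a)] Both $f\mapsto f^*$ and $j\mapsto j_!$ respect identities and composition.
\item[(b)] We have $f^*j_!=j'_!f'^*$ for every cartesian square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{U'\ar[r]^{j'}\ar[d]_{f'}&X'\ar[d]^f\\ U\ar[r]^j&X}}
\end{equation}
with $f$ proper and $j$ an open immersion.
\item[(c)] For every subtraction sequence, $0\to F(U)\xrightarrow{j_!}F(X)\xrightarrow{i^*}F(Z)\to0$ is in each degree a split exact sequence of abelian groups.
\end{enumerate}
\end{definition}

A strict theory with values in $\Chb(\Repc(G;\Z_\ell))$ is, in particular, a $W$-exact functor to the opposite category. To match the seven axioms of \cite[Definition 2.17]{CWZ}, use $f^*$ on cofibrations and weak equivalences, and $j_!$ on complement maps. Axioms (1)--(4) ask for three functors that agree on objects, which is (a). Axiom (5) is (b) for $f$ a closed immersion. Axiom (6) asks that subtraction sequences go to cofiber sequences in the opposite category, which follows from (c). Axiom (7) asks for compatibility with isomorphisms. For cofibrations this is a case of (a), and for complement maps it is (b) with $f$ an isomorphism.

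\section{$\ell$-adic Cohomology}\label{sec:coh}

\subsection{Continuous Galois Representations}\label{sec:tate}
For a discrete $G$-module $M$, let $T_\ell M=\varprojlim_n M[\ell^n]$, the transition maps being multiplication by $\ell$. Suppose that $M$ is divisible. Then the projection $T_\ell M\to M[\ell^n]$ is onto. Its kernel is $\ell^nT_\ell M$, since a sequence $(x_m)_m$ with $x_n=0$ is $\ell^n$ times $(x_{m+n})_m$. Thus $T_\ell M$ is a continuous representation.

Divisible groups are injective. So, on underlying abelian groups, short exact sequences of divisible modules split, and quasi-isomorphisms between bounded below complexes of divisible modules are homotopy equivalences. The additive functor $T_\ell$ preserves both properties.

Note also that $\Hom(A,M)$ is divisible whenever $M$ is an injective object of an abelian category and $A$ is torsion-free. Taking $A=\Z[G/H]$ with $H$ open shows that injective discrete $G$-modules are divisible. Hence $T_\ell$ has a right derived functor $RT_\ell$, from the derived category $D^+(G)$ of discrete modules to complexes of continuous representations up to quasi-isomorphism. For any bounded below complex $C$ of divisible modules, $RT_\ell C\cong T_\ell C$ naturally.

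\subsection{Compact Supports}\label{sec:supports}
We use three classical theorems.
\begin{itemize}
\item \emph{Compactification} \cite{Na}. Every variety $X$ has an open immersion $\gamma\colon X\to\bar X$ into a proper variety.
\item \emph{Proper base change} \cite[Exp.~XII, \S5]{SGA4}. If $p\colon Y\to S$ is proper, $\mathcal F$ is a torsion \'etale sheaf on $Y$, and $s$ is a geometric point of $S$, then $(R^qp_*\mathcal F)_s\cong H^q(Y_s,\mathcal F)$.
\item \emph{Finiteness} \cite[\S\S I.8, I.12]{FK}. The groups $H^q_c(X_{k^s},\Z/\ell^n)$ are finite and vanish for $q>2\dim X$, and their inverse limit over $n$ is finitely generated over $\Z_\ell$.
\end{itemize}

For an \'etale sheaf $\mathcal F$ on $\bar X$, let $\Gamma^s\mathcal F=\varinjlim_L\mathcal F(\bar X_L)$. This is the direct image of $\mathcal F$ on $\Spec k$, viewed as a discrete $G$-module. By definition,
\[
R\Gamma_c(X)=R\Gamma^s(\gamma_!\Lambda)\in D^+(G).
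\]
We recall its functoriality \cite[Arcata, IV.5]{SGA45}. Let $\gamma'\colon X'\to\bar X'$ be a compactification of another variety, and suppose given
\begin{equation}\label{eq:g}
g\colon\bar X'\to\bar X\qquad\text{with}\qquad g^{-1}(X)\subset X'.
\end{equation}
Then $\Lambda\to g_*\Lambda$ carries $\gamma_!\Lambda$ into $g_*\gamma'_!\Lambda$, and so induces $g^\sharp\colon R\Gamma_c(X)\to R\Gamma_c(X')$. When $g$ is the identity, $g^\sharp$ is extension by zero. When $g^{-1}(X)=X'$, it is pullback along the proper map $X'\to X$. When that proper map is the identity, $g^\sharp$ is the isomorphism which identifies the two choices of compactification.

The functor in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:ladic}
[G\circlearrowright H^\bullet_c(X;\Z_\ell)]=RT_\ell\,R\Gamma_c(X).
\end{equation}
Indeed, the left side is represented by $\varprojlim_n\Gamma^s\mathcal G(\gamma_!\Z/\ell^n)$, where $\mathcal G$ is the Godement resolution. Since $\Gamma^s\mathcal G$ is an exact functor, $\Gamma^s\mathcal G(\gamma_!\Lambda)$ has divisible terms and its $\ell^n$-torsion is $\Gamma^s\mathcal G(\gamma_!\Z/\ell^n)$. This gives \eqref{eq:ladic}. The object is homologically finite by the finiteness theorem.

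\subsection{A Descent Lemma}
Give $\Sch_k$ the \emph{$h$-topology}, by which we mean the topology generated by \'etale covers and proper surjections. Every cover is refined by a finite composite of covers of these two kinds. Fix, for the rest of the paper, an injective resolution $\Lambda\to I$ in the category of $h$-sheaves of abelian groups.

For $S\in\Sch_k$, a subscript $S$ denotes restriction to the small \'etale site $S_\et$, formed with objects of $\Sch_k$. Restriction from either the $h$-site or the big \'etale site preserves injectives. It is localization to $\Sch_k/S$ followed by direct image along the morphism of sites $\Sch_k/S\to S_\et$, and each of these has an exact left adjoint.

\begin{lemma}\label{lem:descent}
For every $S\in\Sch_k$, the complex $I_S$ is an injective resolution of $\Lambda$ on $S_\et$.
\end{lemma}

\begin{proof}
Let $\Lambda\to J$ be an injective resolution for the \'etale topology on $\Sch_k$, so that each $J_S$ is an injective resolution of $\Lambda$. Since $h$-sheafification is exact, the terms of $I$ are injective as \'etale sheaves. So there is a chain map $J\to I$ under $\Lambda$. Let $Q$ be its cone. It suffices to show that the presheaves $\mathcal H^q\colon S\mapsto H^q(Q(S))$ vanish. Their $h$-sheafifications vanish, because $J$ and $I$ both sheafify to resolutions of $\Lambda$.

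Let $S_0\to S$ be an \'etale or a proper surjection, with \v Cech nerve $p_\bullet\colon S_\bullet\to S$. We claim that
\begin{equation}\label{eq:cech}
A(S)\to\Tot A(S_\bullet)
\end{equation}
is a quasi-isomorphism for $A=I$ and $A=J$, and therefore for $A=Q$. An injective sheaf has an exact augmented \v Cech complex for every cover in its topology. This leaves only the case where $A=J$ and $p_0$ is proper. Then \eqref{eq:cech} is obtained by taking global sections of
\[
J_S\to\Tot(p_{\bullet*}J_{S_\bullet}).
\]
Both sides are bounded below complexes of injectives, so it is enough to check that this map is a quasi-isomorphism on stalks. Let $s$ be an algebraically closed geometric point of $S$. By proper base change, it is enough that
\[
0\to H^q(s,\Lambda)\to H^q(S_{0,s},\Lambda)\to H^q(S_{1,s},\Lambda)\to\cdots
\]
be exact for every $q$. A section of $S_{0,s}\to s$ exists and contracts this complex. This proves the claim.

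Suppose that some $\mathcal H^q$ is nonzero, and take the least such $q$. The spectral sequence $E_1^{a,b}=\mathcal H^b(S_a)\Rightarrow\mathcal H^{a+b}(S)$ given by \eqref{eq:cech} shows that $\mathcal H^q(S)\to\mathcal H^q(S_0)$ is injective. Moreover, $\mathcal H^q$ takes finite disjoint unions to products. So a section of $\mathcal H^q$ which vanishes on an $h$-cover is zero. Every section vanishes on some $h$-cover, a contradiction.
\end{proof}

\section{The One-Point Compactification}\label{sec:plus}

In topology, a map from $S$ to the one-point compactification of a locally compact Hausdorff space $X$ amounts to a map to $X$, defined on an open subset of $S$, whose graph is closed in $S\times X$. The same description makes sense for varieties.

\begin{definition}[cf.\ {\cite[\S3]{FV}}]
For a variety $X$ and $S\in\Sch_k$, let $X^+(S)$ be the set of pairs $(V,\phi)$, where $V\subset S$ is open and $\phi\colon V\to X$ is a morphism whose graph $V\to S\times X$ is proper (equivalently, a closed immersion). Under pullback in $S$ this is a presheaf of pointed sets, with base point $\infty$ given by $V=\emptyset$. Let $\Z^c(X)$ be the $h$-sheafification of
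\[
S\longmapsto\Z[X^+(S)]/\Z\infty.
\]
It is torsion-free, because sheafification is exact.
\end{definition}

A proper map $f\colon X\to Y$ and an open immersion $j\colon U\to X$ give pointed maps
\begin{align*}
f_*&\colon X^+\to Y^+,&(V,\phi)&\mapsto(V,f\phi),\\
j^*&\colon X^+\to U^+,&(V,\phi)&\mapsto(\phi^{-1}(jU),j^{-1}\phi).
\end{align*}
These are well defined because proper maps are stable under composition and base change. They visibly respect identities and composition. In the square \eqref{eq:square} we have
\begin{equation}\label{eq:bc}
j^*f_*=f'_*j'^*,
\end{equation}
since both sides send $(V,\phi)$ to the restriction of $f\phi$ to the preimage of $U$. The sheaves $\Z^c(X)$ inherit these maps and identities.

\begin{lemma}\label{lem:key}\mbox{}
\begin{enumerate}
\item If $X$ is proper, then $\Hom(\Z^c(X),A)=A(X)$, naturally in $X$ and in the $h$-sheaf $A$.
\item Every subtraction sequence $Z\xrightarrow{i}X\xleftarrow{j}U$ gives an exact sequence of $h$-sheaves
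\[
0\to\Z^c(Z)\xrightarrow{i_*}\Z^c(X)\xrightarrow{j^*}\Z^c(U)\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every object of $\Sch_k$ is $h$-covered by its reduced irreducible components. So it suffices to consider sections of the defining presheaves over integral schemes $S$. For such $S$, the graph of a section $(V,\phi)\neq\infty$ is an integral closed subscheme of $S\times X$, hence is the closure of its generic point. Therefore:
\begin{equation}\label{eq:generic}
\text{a section $(V,\phi)\neq\infty$ is determined by the restriction of $\phi$ to the generic point of $S$.}
\end{equation}

(1) If $X$ is proper, then so is the open immersion $V\to S$, and $V$ is $\emptyset$ or $S$. Thus $X^+(S)=X(S)\sqcup\{\infty\}$, and $\Z^c(X)$ is the free abelian $h$-sheaf on $X$.

(2) The map $Z^+(S)\to X^+(S)$ is injective. Since $V$ is reduced, $j^*(V,\phi)=\infty$ exactly when $\phi$ factors through $Z$, that is, when $(V,\phi)$ comes from $Z^+(S)$. On the remaining sections $j^*$ is injective, by \eqref{eq:generic}. Passing to free abelian groups gives exactness on the left and in the middle.

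For exactness on the right we must lift a section $(V,\phi)\neq\infty$ of $U^+(S)$ locally. Choose a compactification $\bar X$ of $X$. Let $S'$ be the reduced closure of the graph of $\phi$ in $S\times\bar X$, with projections $p\colon S'\to S$ and $\psi\colon S'\to\bar X$. Then $S'$ is integral, and $p$ is proper and dominant, hence an $h$-cover. Let $x\in X^+(S')$ be the image of $(S',\psi)\in\bar X^+(S')$. The sections $j^*x$ and $p^*(V,\phi)$ of $U^+(S')$ are both defined at the generic point of $S'$, and they agree there. By \eqref{eq:generic} they are equal.
\end{proof}

\begin{example}
The cover in the last step is needed. Let $X$ be the blow-up of $S=\mathbf A^2$ at the origin, and let $U=S-\{0\}\subset X$. The section $(U,\mathrm{id})\in U^+(S)$ has no lift to $X^+(S)$. It acquires one after pullback along $S'=X\to S$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

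We first show that \eqref{eq:F} is a strict theory, and then identify it in the homotopy category.

\subsection*{The strict theory}
Put
\[
E(X)=\Hom(\Z^c(X),I),
\]
with $f^*$ and $j_!$ given by precomposition with $f_*$ and $j^*$. The terms of $E(X)$ are divisible, since $\Z^c(X)$ is torsion-free and the terms of $I$ are injective. Condition (a) of Definition~\ref{def:strict} is clear, and (b) follows from \eqref{eq:bc}. The sequence in (c) is exact by Lemma~\ref{lem:key}(2) and injectivity, and it splits in each degree by divisibility. So $E$ is a strict theory.

For a finite Galois extension $L/k$ in $k^s$, regard $X_L$ as a $k$-variety. Each $k$-embedding $L\to L'$ gives a finite map $X_{L'}\to X_L$, hence a chain map $E(X_L)\to E(X_{L'})$. By (a) and (b), these chain maps are functorial in the embedding and commute with all $f^*$ and $j_!$. In particular $G$ acts on $E(X_L)$ through $\Gal(L/k)$. Filtered colimits preserve exactness and divisibility, so
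\[
C(X)=\varinjlim_LE(X_L)
\]
is a strict theory valued in bounded below complexes of divisible discrete $G$-modules. By Section~\ref{sec:tate}, $F=T_\ell C$ is a strict theory valued in complexes of continuous representations.

\subsection*{The comparison}
Let $\gamma\colon X\to\bar X$ be a compactification, and let $i\colon B\to\bar X$ be the reduced complement. Define a complex $N$ of sheaves on $\bar X_\et$ by the sequence
\begin{equation}\label{eq:N}
0\to N\to I_{\bar X}\to i_*I_B\to0.
\end{equation}
This is exact on sections over every $S\in\bar X_\et$. Indeed, the monomorphism $S\times_{\bar X}B\to S$ induces a monomorphism of free abelian $h$-sheaves, and the terms of $I$ are injective.

By Lemma~\ref{lem:descent}, and because $i_*$ is exact and preserves injectives, $I_{\bar X}$ and $i_*I_B$ are injective resolutions of $\Lambda$ and $i_*\Lambda$. Comparing \eqref{eq:N} with $0\to\gamma_!\Lambda\to\Lambda\to i_*\Lambda\to0$ shows that $N$ is a resolution of $\gamma_!\Lambda$. Exactness of \eqref{eq:N} on sections shows that the terms of $N$ are $\Gamma^s$-acyclic. Hence, in $D^+(G)$,
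\begin{equation}\label{eq:compare}
R\Gamma_c(X)\cong\Gamma^sN=\ker\bigl(C(\bar X)\xrightarrow{i^*}C(B)\bigr)\xleftarrow[\cong]{\ \gamma_!\ }C(X).
\end{equation}
The equality is Lemma~\ref{lem:key}(1), and the last isomorphism is condition (c).

To check naturality, let $g$ be as in \eqref{eq:g}, and let $B'$ and $N'$ be associated with $\gamma'$. Since $g$ maps $B'$ into $B$, the restriction maps of $I$ give a chain map $N\to g_*N'$. It extends $\gamma_!\Lambda\to g_*\gamma'_!\Lambda$, and both resolutions are acyclic, so the induced map $\Gamma^sN\to\Gamma^sN'$ represents $g^\sharp$. By construction, this induced map is the restriction of $g^*\colon C(\bar X)\to C(\bar X')$. Let $f\colon g^{-1}(X)\to X$ be the restriction of $g$, and let $u\colon g^{-1}(X)\to X'$ be the inclusion. Conditions (a) and (b) give
\[
g^*\gamma_!=\gamma'_!\,u_!f^*.
\]
So \eqref{eq:compare} identifies $g^\sharp$ with $u_!f^*$. By the three cases listed after \eqref{eq:g}, the isomorphism \eqref{eq:compare} is natural for open immersions, natural for proper maps, and independent of the compactification.

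Applying $RT_\ell$ and using \eqref{eq:ladic}, we obtain isomorphisms
\[
F(X)=T_\ell C(X)\cong RT_\ell\,R\Gamma_c(X)=[G\circlearrowright H^\bullet_c(X;\Z_\ell)]
\]
with the same naturality. In particular, $F(X)$ is homologically finite. By Section~\ref{sec:W}, $F$ is a $W$-exact functor $\Var_k\to\Chb(\Repc(G;\Z_\ell))^{\op}$, and together with the identity of $\Var_k$ it forms the required span.\qed

\begin{remark}
In \cite{CWZ}, $\ell$-adic complexes are also presented as inverse systems. The proof gives that form as well. The system $F(X)/\ell^n=C(X)[\ell^n]$ satisfies (a)--(c), and the quasi-isomorphisms of divisible complexes behind the last display remain quasi-isomorphisms on $\ell^n$-torsion, by Section~\ref{sec:tate}.
\end{remark}

\section{Questions for Future Work}\label{sec:future}

The proof that $E$ is a strict theory applies to any complex of injective $h$-sheaves. The coefficients enter only in the comparison. This suggests a strict form of the problem on derived $p$-adic zeta functions posed in \cite[\S7]{CWZ}.

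\begin{question}
Does a suitable choice of $I$ give an equally short construction of a $W$-exact model for compactly supported rigid cohomology, with Frobenius acting by an automorphism of complexes?
\end{question}

\begin{thebibliography}{CKMZ}

\bibitem[BGN]{BGN} O.~Braunling, M.~Groechenig and A.~Nanavaty, \emph{The standard realizations for the $K$-theory of varieties}, arXiv:2107.01168.

\bibitem[Ca]{Ca} J.~A.~Campbell, \emph{The $K$-theory spectrum of varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019), 7845--7884.

\bibitem[CKMZ]{CKMZ} J.~Campbell, J.~Kuijper, M.~Merling and I.~Zakharevich, \emph{Algebraic $K$-theory for squares categories}, arXiv:2310.02852.

\bibitem[CWZ]{CWZ} J.~Campbell, J.~Wolfson and I.~Zakharevich, \emph{Derived $\ell$-adic zeta functions}, Adv. Math. \textbf{354} (2019), 106760; arXiv:1703.09855.

\bibitem[FK]{FK} E.~Freitag and R.~Kiehl, \emph{\'Etale cohomology and the Weil conjecture}, Springer, 1988.

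\bibitem[FV]{FV} E.~M.~Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 138--187.

\bibitem[Ge1]{Ge1} T.~Geisser, \emph{Arithmetic cohomology over finite fields and special values of $\zeta$-functions}, Duke Math. J. \textbf{133} (2006), 27--57; arXiv:math/0405164.

\bibitem[Ge2]{Ge2} T.~Geisser, \emph{Parshin's conjecture and motivic cohomology with compact support}, arXiv:1002.0105.

\bibitem[Ku]{Ku} J.~Kuijper, \emph{A descent principle for compactly supported extensions of functors}, arXiv:2204.08968.

\bibitem[Li]{Li} J.~F.~Lieber, \emph{From six functors formalisms to derived motivic measures}, arXiv:2109.07065.

\bibitem[Na]{Na} M.~Nagata, \emph{Imbedding of an abstract variety in a complete variety}, J. Math. Kyoto Univ. \textbf{2} (1962), 1--10. See also B.~Conrad, \emph{Deligne's notes on Nagata compactifications}, J. Ramanujan Math. Soc. \textbf{22} (2007), 205--257, Theorem 4.1.

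\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. \textbf{269}, \textbf{270}, \textbf{305}, Springer, 1972--73.

\bibitem[SGA4$\frac12$]{SGA45} P.~Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem[SV]{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem[Z]{Z} I.~Zakharevich, \emph{The $K$-theory of assemblers}, Adv. Math. \textbf{304} (2017), 1176--1218.

\end{thebibliography}

\end{document}
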